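\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\p{\partial}
\def\f{\frac}

\title{\Large\bf Exact first order hydrodynamics of the $(1+1)$ dimensional anomalous fluid: positive temperature, global solutions and the Hawking flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stress tensor induced by the two dimensional trace anomaly has been described as an Eckart fluid. That description has a negative temperature, excludes chiral theories, and gives the Hawking flux only for stationary flows. We construct a first order theory which contains its flows and removes all three restrictions. The theory satisfies the trace and diffeomorphism Ward identities exactly on any background, and it is causal and stable. On backgrounds of non-negative curvature, data of any size with non-negative entropy production in each chiral sector have global solutions. A given stress tensor admits this fluid description if and only if it obeys an energy inequality on half light rays, which also yields a variational formula for the temperature. Outside a static black hole, every flow that lasts for all time radiates on average at least the Hawking flux. If its temperature is bounded at the horizon and vanishes at infinity, the flow converges to the Unruh flow and saturates the bound.
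\end{abstract}

\tableofcontents

\section{Introduction}

A quantum conformal field on a curved two dimensional spacetime has an energy-momentum tensor (EMT) with non-zero trace. If its left and right central charges differ, the EMT also fails to be conserved \cite{AW}. These anomalies are encoded in the Polyakov and Leutwyler actions \cite{Polyakov,Leutwyler}. Together with regularity of the EMT at a horizon, they fix the Hawking flux \cite{CF,RW}.

In hydrodynamics the anomalies are usually treated at second order in derivatives, starting from equilibrium \cite{Valle,JLY,Banerjee}. The same terms correct the Tolman law \cite{Bermond,Braccia}. Two dimensional fluids in general frames were studied holographically in \cite{Campoleoni}. Exact descriptions away from equilibrium have appeared more recently. Nguyen \cite{Nguyen} uses the Virasoro geometric action in flat space, with a constitutive relation of second order in the thermal vector. Blake, Das and Davison \cite{BDD} obtain actions for small perturbations of the thermal state.

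A first order description was proposed by Seenivasan, Chakrabarti and Majhi \cite{SCM}, and their work is our starting point. Following the thermodynamics of scalar-tensor gravity \cite{FG}, they take the velocity along the gradient of the Polyakov auxiliary field and match the EMT to Eckart's relations \cite{Eckart}. Their main result concerns a two-parameter family of stationary flows outside a static black hole. They require the transport coefficients to be finite at the horizon and zero at infinity. After a choice of sign for the flux, this selects the Unruh vacuum and so gives the Hawking flux. The temperature they find is a negative constant. They leave open a formulation with positive temperature, the chiral case and back-reaction, and they do not establish causality or stability.

Here we keep the temperature and the velocity as independent fields and obtain the following results.
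\begin{enumerate}
\item There is a first order constitutive relation, with positive temperature and Cardy's pressure, for which the Ward identities with both anomalies are exactly two relaxation equations along light rays. The flows of \cite{SCM} are its fully relaxed solutions.
\item The initial value problem is causal, and uniform equilibria in flat space are nonlinearly stable. If the curvature is non-negative, all data with non-negative entropy production in each chiral sector have global solutions.
\item An EMT is that of such a fluid if and only if it satisfies an energy inequality on half light rays. This classifies all stationary states on a static black hole. In particular the Israel-Hartle-Hawking vacuum of the Schwarzschild metric, excluded in \cite{SCM}, is a fluid.
\item The Hawking flux is a lower bound on the mean flux of every flow that persists outside a black hole. The two boundary conditions of \cite{SCM} force any such flow to converge to the Unruh flow. No stationarity, gradient form of the velocity, choice of sign or regularity of the EMT is assumed.
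\end{enumerate}

Several ingredients are known. The Riccati form of the null components of the EMT is the Miura map \cite{Miura}. It appears with an entropy in \cite{Wall} and with an observer's effective temperature in \cite{BBGJ}. Writing $Tu_a$ as a gradient goes back to Khalatnikov \cite{Khalatnikov}. That a change of frame can make a first order theory causal and stable is due to Bemfica, Disconzi and Noronha and to Kovtun \cite{BDN,Kovtun}. We also use the principal solutions of Sturm theory \cite{Hartman}.

Section \ref{review} reviews the Ward identities and the Eckart description. Section \ref{param} sets up the fluid, and Section \ref{ivp} solves its initial value problem. Section \ref{states} determines which states are fluids, and Section \ref{Hawking} treats the Hawking flux. We conclude in Section \ref{concl}. Three appendices supply the remaining calculations.

\section{Anomalous EMT and the auxiliary field fluid: a brief review}\label{review}

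\subsection{Ward identities}
We use null coordinates $x^\pm$, both increasing to the future:
\begin{equation}\label{metric}
ds^2=-e^{2\sigma}dx^+dx^-~,\qquad \Gamma^\pm_{\pm\pm}=2\p_\pm\sigma~,\qquad R=8e^{-2\sigma}\p_+\p_-\sigma~.
\end{equation}
All fields are smooth. Let $c_+>0$ and $c_->0$ be the central charges of the left-moving (ingoing) and right-moving (outgoing) sectors. The symmetric covariant EMT obeys
\begin{equation}\label{Ward}
T^a_a=c_wR~,\qquad \nabla^aT_{ab}=c_g\,\epsilon_b{}^c\nabla_cR~,\qquad
c_w=\f{c_++c_-}{48\pi}~,\quad c_g=\f{c_--c_+}{96\pi}~,
\end{equation}
with $\epsilon_\pm{}^\pm=\pm1$. Given the trace, the second identity reads $\p_\mp T_{\pm\pm}=(c_\pm/96\pi)e^{2\sigma}\p_\pm R$. Its general solution is
\begin{equation}\label{general}
T_{\pm\pm}=\f{c_\pm}{48\pi}\Big[4\p_\pm^2\sigma-4(\p_\pm\sigma)^2+\tau_\pm(x^\pm)\Big]~.
\end{equation}
By a {\it state} we mean such a solution, that is, a pair of functions $\tau_\pm$.

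\subsection{The Eckart description}
For $c_g=0$ the Polyakov action gives
\begin{equation}\label{Pol}
T_{ab}=\f{c_w}{2}\Big[\nabla_a\Phi\nabla_b\Phi-2\nabla_a\nabla_b\Phi+g_{ab}\Big(2R-\f12\nabla_c\Phi\nabla^c\Phi\Big)\Big]~,\qquad \Box\Phi=R~.
\end{equation}
In \cite{SCM} one sets $u_a=\nabla_a\Phi/N$ with $N=\sqrt{-\nabla_c\Phi\nabla^c\Phi}$. The heat flux is then $q_a=c_wN\dot u_a$, where a dot denotes $u^b\nabla_b$. This is compared with Eckart's law
\begin{equation}\label{Eck}
q_a=-\kappa\big[(\delta_a^b+u_au^b)\nabla_bT+T\dot u_a\big]
\end{equation}
under the assumption that $T$ has no spatial gradient. The outcome is $\kappa T=-c_wN$. On a static background \cite{SCM} takes $\kappa=N$ and $T=-c_w$.

Making $\kappa T$ positive within Eckart's law would not give a satisfactory theory. For a homogeneous velocity perturbation $\delta v$ of a fluid at rest, with energy density $\rho$ and pressure $P$, the conserved momentum density is $(\rho+P)\delta v-\kappa T\p_t\delta v$. Hence there is a mode growing at the rate $(\rho+P)/\kappa T$. This is the instability of \cite{HL}, and it needs no transverse direction. We therefore change the constitutive relation.

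\section{Fluid and thermodynamic parameters}\label{param}

\subsection{Constitutive relations}
Let $T>0$ and let $u^a$ be a future directed unit vector. Let $n^a$ be the unit normal to $u^a$ for which $\ell_\pm=u\pm n$ is parallel to $\p_\pm$. Write $\theta=\nabla_au^a$, $\alpha=n_a\dot u^a$, $\nabla_n=n^a\nabla_a$ and
\begin{equation}
X=\dot T-T\theta~,\qquad Y=\nabla_nT-T\alpha~.
\end{equation}
There is no shear in one space dimension. We define the fluid by
\begin{equation}\label{const}
\begin{aligned}
T_{ab}&=\rho\,u_au_b+P\,n_an_b+q\,(u_an_b+n_au_b)~,\\
\rho&=4\pi^2c_wT^2+2\pi c_wX-4\pi c_gY-\tfrac12c_wR~,\\
P&=4\pi^2c_wT^2+2\pi c_wX-4\pi c_gY+\tfrac12c_wR~,\\
q&=8\pi^2c_gT^2+4\pi c_gX-2\pi c_wY~.
\end{aligned}
\end{equation}
These relations are linear in the first derivatives of $T$ and $u^a$, contain no higher derivatives of them, and have the correct trace. A pair $(T,u^a)$ for which (\ref{const}) satisfies (\ref{Ward}) will be called a {\it flow}. Positive temperature and timelike velocity are part of this definition.

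The terms without derivatives are Cardy's pressure and the chiral energy current \cite{JLY}. Thus $T$ is the ordinary temperature in flat equilibrium. The term $-2\pi c_w\nabla_nT$ is Fourier's law with the positive conductivity $2\pi c_w$. The acceleration enters $q$ with the sign opposite to that in (\ref{Eck}).

\subsection{Equations of motion}
Introduce the covector $w_a=-4\pi Tu_a$. The conditions on $T$ and $u^a$ are equivalent to $w_+>0$ and $w_->0$, and
\begin{equation}\label{Tw}
T=\f{e^{-\sigma}}{2\pi}\sqrt{w_+w_-}~.
\end{equation}
In Appendix \ref{AppA} we show that the trace-free part of (\ref{const}) is
\begin{equation}\label{null}
T_{\pm\pm}=\f{c_\pm}{48\pi}\big(w_\pm^2+2\nabla_\pm w_\pm\big)~.
\end{equation}
Put $a_\pm=w_\pm-2\p_\pm\sigma$. The bracket in (\ref{null}) becomes $4\p_\pm^2\sigma-4(\p_\pm\sigma)^2+a_\pm^2+2\p_\pm a_\pm$. Comparing with (\ref{general}), we see that the equations of motion are
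\begin{equation}\label{Ric}
2\p_\pm a_\pm+a_\pm^2=\tau_\pm(x^\pm)~.
\end{equation}
Here $a_\pm$ may depend on both coordinates, although $\tau_\pm$ depends on only one.

To write them covariantly, define the two scalars
\begin{equation}\label{chi}
\chi_\pm=4\pi\Big[\dot T+T\theta\mp(\nabla_nT+T\alpha)\Big]-R
=4e^{-2\sigma}\p_\mp w_\pm-R=4e^{-2\sigma}\p_\mp a_\pm~.
\end{equation}
The second form is derived in Appendix \ref{AppA}, and the third follows from (\ref{metric}). Equation (\ref{Ric}) holds for some $\tau_\pm$ exactly when $\p_+\p_-a_\pm+a_\pm\p_\mp a_\pm=0$. This is $\p_\pm\chi_\pm=-w_\pm\chi_\pm$. Therefore, {\it on any background and for any $c_\pm>0$, the Ward identities for (\ref{const}) are equivalent to}
\begin{equation}\label{relax}
(u^a\pm n^a)\nabla_a\chi_\pm=-4\pi T\chi_\pm~.
\end{equation}
No term has been neglected. Along its own light ray each $\chi_\pm$ keeps its sign and decreases in size by the factor $\exp(-\int w_\pm dx^\pm)$.

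The flows with $\chi_+=\chi_-=0$ will be called {\it potential flows}. By (\ref{chi}) they are exactly those with $w_a=-\nabla_a\Phi$ and $\Box\Phi=R$, locally. For $c_g=0$ their EMT is (\ref{Pol}) and their velocity is that of \cite{SCM}, but their temperature is
\begin{equation}\label{TN}
T=\f{N}{4\pi}>0~.
\end{equation}
So the ansatz of \cite{SCM} describes the relaxed sector of the present theory, and the quantity called $\kappa$ there equals $4\pi T$.

Equations (\ref{Ric}) and (\ref{relax}) do not contain $c_\pm$. They can therefore be kept in Leutwyler's case $c_+=0$. Then $w_+$ drops out of the EMT, and its equation only serves to define the frame.

\subsection{Entropy current}
Consider the current
\begin{equation}\label{S}
s^a=8\pi^2T\,(c_wu^a+2c_gn^a)+4\pi c_w(\alpha n^a-\theta u^a)~,
\end{equation}
whose first term is the equilibrium entropy current. Appendix \ref{AppA} gives
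\begin{equation}\label{divS}
\nabla_as^a=\f1{24}\,(c_+\chi_++c_-\chi_-)~.
\end{equation}
Thus $c_\pm\chi_\pm/24$ is the entropy production of each sector. It vanishes for potential flows. We call initial data {\it admissible} if $\chi_\pm\ge0$. By (\ref{relax}), a flow with admissible data obeys the local second law exactly.

The evolution of $T_{ab}$ itself is fixed by (\ref{general}). The decay of $\chi_\pm$ is a relaxation of the fluid variables and does not damp the energy carried by the two sectors.

\section{Initial value problem on a time dependent background}\label{ivp}

\subsection{Causality and stability}
Let $\Sigma$ be a spacelike curve, and choose the null coordinates so that it lies at $t\equiv(x^++x^-)/2=0$. The two past light rays from a later point, together with $\Sigma$, bound a closed triangle. Let $\mathcal D$ be a region of spacetime in $t\ge0$ which contains the triangle of each of its points. The data are $T$, $u^a$ and their time derivatives on $\Sigma$. Equivalently they are $w_\pm>0$ and $\chi_\pm$.

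The data fix $\tau_\pm$ through (\ref{Ric}). On each line of constant $x^\mp$, the solution of (\ref{Ric}) is
\begin{equation}\label{lin}
a_\pm=\f{2\p_\pm\psi_\pm}{\psi_\pm}~,\qquad 4\p_\pm^2\psi_\pm=\tau_\pm\psi_\pm~,\qquad
\psi_\pm\big|_\Sigma=1~,\quad \p_\pm\psi_\pm\big|_\Sigma=\tfrac12a_\pm\big|_\Sigma~.
\end{equation}
This has the prescribed value, tangential derivative and $\p_\pm$ derivative on $\Sigma$, so it attains all the data. The equation for $\psi_\pm$ is linear, and hence $\psi_\pm$ is smooth throughout $\mathcal D$. The flow is therefore unique, and it exists as long as $\psi_\pm$ and $w_\pm$ stay positive. Its value at a point depends continuously on the data on the base of that point's triangle, and on no other data. The nonlinear theory is thus causal and locally well posed.

In flat space $w_\pm=a_\pm$, and a uniform equilibrium in any Lorentz frame has constant values $\bar w_\pm>0$. Linear perturbations obey $\p_\mp(\p_\pm+\bar w_\pm)\delta w_\pm=0$. With $x^\pm=t\pm x$, the modes $e^{-i\omega t+ikx}$ have
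\begin{equation}
\omega=\mp k\qquad\text{or}\qquad\omega=\pm k-2i\bar w_\pm~,
\end{equation}
and none of them grows.

Stability also holds nonlinearly. Suppose that for either sign the data on $t=0$ satisfy
\begin{equation}\label{box}
0<w_{\min}\le w_\pm\le w_{\max}~,\qquad w_{\min}^2\le\tau_\pm\le w_{\max}^2~,
\end{equation}
with constants that may depend on the sign. The derivative $2\p_\pm w_\pm=\tau_\pm-w_\pm^2$ is positive just below $w_{\min}$ and negative above $w_{\max}$. Hence the flow exists for all $t>0$ and keeps the bounds (\ref{box}). Since $x^\pm$ increases by $2t$ along a ray, (\ref{relax}) gives
\begin{equation}
|\chi_\pm|\le e^{-2w_{\min}t}\,\sup_\Sigma|\chi_\pm|~.
\end{equation}
Data that are uniformly close to equilibrium, together with their first derivatives, therefore stay close to it. No sign condition on $\chi_\pm$ is needed here.

\subsection{Global solutions}\label{global}
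On a curved background we have the following result.

\medskip
\noindent{\it Global existence: -- If $R\ge0$ on $\mathcal D$, then all admissible data, of any size, give a flow on the whole of $\mathcal D$, and $\nabla_as^a\ge0$ there.}
\medskip

To prove it, fix a sign and a triangle. Suppose that $\psi_\pm$ vanishes somewhere in the triangle, and let $t_1>0$ be the earliest time at which it does. For $t<t_1$ the function $w_\pm$ is smooth, and $\p_\pm\chi_\pm=-w_\pm\chi_\pm$ gives $\chi_\pm\ge0$. Then (\ref{chi}) gives
\begin{equation}\label{mono}
\p_\mp w_\pm=\tfrac14e^{2\sigma}(R+\chi_\pm)\ge0~.
\end{equation}
So $w_\pm$ is at least its initial value at the same $x^\pm$, and is positive. It follows that $\p_\pm\ln(e^\sigma\psi_\pm)=w_\pm/2>0$. Thus $e^\sigma\psi_\pm$ is bounded below for $t<t_1$ by the minimum of $e^\sigma$ on the base. This contradicts the choice of $t_1$. Hence $\psi_\pm>0$ on the whole triangle, and the same inequalities give $w_\pm>0$ and $\chi_\pm\ge0$ there. The proof is complete.

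The curvature condition is necessary if the statement is to hold for every initial curve. If $R<0$ at some point, take $\Sigma$ through it with $\chi_\pm=0$ and $w_\pm=\varepsilon$. Then $w_\pm=\varepsilon+\f14\int e^{2\sigma}R\,dx^\mp$, which reaches zero nearby when $\varepsilon$ is small.

The result applies, for example, to the two dimensional Vaidya metric with any mass function $M(v)\ge0$, increasing or decreasing, since there $R=4M(v)/r^3$.

\section{States which admit a fluid description}\label{states}

\subsection{A necessary and sufficient condition}
Let spacetime be a rectangle $I_+\times I_-$ in null coordinates, where $I_\pm$ are open intervals. Minkowski space and the exterior of a black hole are examples. Take any state.

Let $\xi$ be a future null vector at some point, parallel to $\p_\pm$. Extend it to the past as the tangent of a geodesic with affine parameter $\lambda\le0$, and define
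\begin{equation}\label{y}
y(\xi)=\inf_\varphi\int_{\lambda\le0}\Big[\Big(\f{d\varphi}{d\lambda}\Big)^2+\f{12\pi}{c_\pm}\,T_{ab}\xi^a\xi^b\,\varphi^2\Big]d\lambda~.
\end{equation}
The infimum is over continuous, piecewise $C^1$ functions with $\varphi(0)=1$ which vanish near the past end of the geodesic. If we required $\varphi(0)=0$, non-negativity of the integral would have the form of the quantum energy inequality of Flanagan and of Fewster and Hollands \cite{Flanagan,FH}. A fluid needs the stronger condition with a free end.

\medskip
\noindent{\it Fluid criterion: -- A state is the EMT of a flow if and only if $y(\xi)>0$ for every future null vector $\xi$. In that case $w_a\xi^a=2y(\xi)$ defines a potential flow with this EMT. Its temperature is
\begin{equation}\label{Tvar}
T=\f1{2\pi}\sqrt{y(\xi_+)\,y(\xi_-)}~,\qquad \xi_+\cdot\xi_-=-2~,
\end{equation}
and no flow with the same EMT is hotter at any point.}
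\medskip

We first remove the metric from (\ref{y}). Since $y$ is homogeneous of degree one, we may take $\xi=\p_\pm$ at the given point, where $\sigma=\sigma_0$. Along the ray $d\lambda=e^{2(\sigma-\sigma_0)}dx^\pm$. Put $\varphi=e^{\sigma-\sigma_0}h$ and denote $\p_\pm$ by a prime. By (\ref{general}), the integrand with respect to $x^\pm$ is
\begin{equation}
(h'+\sigma'h)^2+\big(\sigma''-\sigma'^2+\tfrac14\tau_\pm\big)h^2=h'^2+\tfrac14\tau_\pm h^2+(\sigma'h^2)'~.
\end{equation}
Therefore
\begin{equation}\label{m}
y(\p_\pm)=\p_\pm\sigma+m_\pm(x^\pm)~,\qquad m_\pm(x)=\inf_{h(x)=1}\int^x\big(h'^2+\tfrac14\tau_\pm h^2\big)~.
\end{equation}

Suppose that the state is the EMT of a flow. Using (\ref{Ric}) on the ray and integrating by parts,
\begin{equation}
\int^x\big(h'^2+\tfrac14\tau_\pm h^2\big)=\int^x\big(h'-\tfrac12a_\pm h\big)^2+\tfrac12a_\pm(x)~.
\end{equation}
Hence $2y(\p_\pm)\ge w_\pm>0$. This proves necessity, and by (\ref{Tw}) it bounds the temperature of every flow by (\ref{Tvar}).

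Conversely, suppose that $y>0$ everywhere. Then $m_\pm$ is finite. Appendix \ref{AppB} shows that $2m_\pm$ is then a smooth solution of (\ref{Ric}). So $w_\pm=2\p_\pm\sigma+2m_\pm=2y(\p_\pm)$ is positive and reproduces the state. It is a potential flow because $m_\pm$ depends only on $x^\pm$. This proves the criterion.

\subsection{Static background and the different vacua}\label{static}
Consider
\begin{equation}\label{stat}
ds^2=-f(r)dt^2+\f{dr^2}{f(r)}~,\qquad x^\pm=t\pm r_*~,\qquad dr_*=\f{dr}{f}~.
\end{equation}
We assume that $f$ is smooth on $[r_H,\infty)$, with $f(r_H)=0$, $f'(r_H)=2\kappa_H>0$ and $f'\ge0$. We also assume that $f\to1$ and $f',f''\to0$ at infinity. Then $e^{2\sigma}=f$, $R=-f''$ and
\begin{equation}\label{wa}
w_\pm=a_\pm\pm\tfrac12f'~,\qquad T_{\pm\pm}=\f{c_\pm}{48\pi}\Big(\tfrac12ff''-\tfrac14f'^2+\tau_\pm\Big)~.
\end{equation}

A stationary state has constant $\tau_\pm$. By Appendix \ref{AppB}, $m_\pm=-\infty$ if $\tau_\pm<0$, and $2m_\pm=\gamma_\pm$ if $\tau_\pm=\gamma_\pm^2$ with $\gamma_\pm\ge0$. Therefore {\it a stationary state is a fluid on the exterior if and only if $\tau_\pm=\gamma_\pm^2$ with $\gamma_\pm\ge0$ and}
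\begin{equation}\label{window}
-2\gamma_+<f'(r)<2\gamma_-\qquad\text{for all }r>r_H~.
\end{equation}
When this fails, time dependent fluid variables cannot represent the state either. When it holds, (\ref{Tvar}) gives
\begin{equation}\label{Tstat}
T=\f1{4\pi}\sqrt{\f{(2\gamma_++f')(2\gamma_--f')}{f}}~.
\end{equation}
The constants $p$ and $z$ of \cite{SCM} are $4p=\gamma_++\gamma_-$ and $z=\gamma_--\gamma_+$.

\medskip
\noindent{\it Boulware vacuum: --} Here $\gamma_\pm=0$ and (\ref{window}) cannot hold. This state is not a fluid.

\medskip
\noindent{\it Israel-Hartle-Hawking vacuum: --} Here $\gamma_\pm=\kappa_H$, and the state is a fluid exactly when $f'<2\kappa_H$ outside the horizon. The flow has $z=0$ and $4p=2\kappa_H$. The conditions $(z\pm4p)^2=4\kappa_H^2$ allow this root as well as the root with $p=0$, which is the one considered and rejected in \cite{SCM}.

This flow shows how our variables relate to those of the second order theory. Let $U^a$ be the static velocity, $A^a$ its acceleration and $T_{\rm Tol}=\kappa_H/(2\pi\sqrt f)$. Since $w=2\kappa_Hdt+d\ln f$,
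\begin{equation}\label{frame}
Tu^a=T_{\rm Tol}\,U^a-\f{A^a}{2\pi}~.
\end{equation}
The two descriptions of this state thus differ by an exact change of frame. In our frame the fluid moves inwards even in equilibrium, so $q$ need not vanish there. For $f=1-2M/r$ one finds
\begin{equation}
T=\f1{8\pi M}\Big[1+\f{2M}r+\f{4M^2}{r^2}+\f{8M^3}{r^3}\Big]^{1/2}~,
\end{equation}
which coincides with the free-fall temperature of \cite{BT}.

\medskip
\noindent{\it Unruh vacuum: --} Here $\gamma_-=\kappa_H$ and $\gamma_+=0$, and the state is a fluid exactly when $0<f'<2\kappa_H$ outside the horizon. We call $(a_-,a_+)=(\kappa_H,0)$ the {\it Unruh flow}. For $f=1-2M/r$,
\begin{equation}
T=\f1{4\pi r}\sqrt{1+\f{2M}r}~.
\end{equation}
This is $\sqrt2$ times the Hawking temperature at the horizon and vanishes at infinity.

\medskip
For the non-extremal Reissner-Nordstr\"om metric, $f=1-2M/r+Q^2/r^2$, we have $f'>0$ on the exterior, and $f''<0$ exactly for $r>3Q^2/2M$. The last two vacua are therefore fluids if and only if $r_H\ge3Q^2/2M$, that is,
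\begin{equation}\label{RN}
Q^2\le\tfrac89M^2~.
\end{equation}
The same threshold is known for the effective temperatures of falling observers \cite{BT,MH}.

\subsection{An example with back-reaction}
Sections \ref{param} and \ref{ivp} place no restriction on the origin of the metric, so it may solve semiclassical field equations. Take the evaporating black hole of Russo, Susskind and Thorlacius \cite{RST}, with $c_\pm=c$ and the mass scale of the model set to one. It is formed from the vacuum by a shock of mass $M$ at $x^+=x_0^+>0$. Put $W=e^{-2\sigma}$, $Z=-x^+x^->0$ and $\nu=c/48$. After the shock, and outside the causal future of the endpoint of evaporation, their solution is
\begin{equation}\label{RST}
W-\nu\ln W=Z-\nu\ln Z-M\Big(\f{x^+}{x_0^+}-1\Big)~,\qquad W>\nu~.
\end{equation}
The radiation is described by (\ref{Pol}) with $\Phi=\ln(W/Z)$, which vanishes up to the shock. Differentiating (\ref{RST}) and using $w_a=-\nabla_a\Phi$, we get
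\begin{equation}
x^+w_+=\f{M+\nu\Phi}{W-\nu}~,\qquad -x^-w_-=\f{Z-W}{W-\nu}~.
\end{equation}
On each outgoing ray the first relation is a homogeneous linear equation for $M+\nu\Phi$, whose value on the shock is $M>0$. So $w_+>0$. Then $\Phi<0$, hence $Z>W$ and $w_->0$. The radiation is thus a flow throughout this region, including the black hole interior, with
\begin{equation}
T^2=\f{W(Z-W)(M+\nu\Phi)}{4\pi^2Z\,(W-\nu)^2}~.
\end{equation}

\section{Connection with the Hawking flux}\label{Hawking}

We return to the metric (\ref{stat}) and allow arbitrary time dependence of the fluid. Consider a flow defined on the part of the exterior that lies in the causal future of some event. By shifting $t$ and $r_*$ we take this region to be $x^+\ge0$, $x^-\ge0$. The metric before that event plays no role, so the black hole may have formed by collapse. By (\ref{wa}), the energy reaching infinity between retarded times $s_1$ and $s_2$ is
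\begin{equation}
\mathcal E(s_1,s_2)=\f{c_-}{48\pi}\int_{s_1}^{s_2}\tau_-\,dx^-~.
\end{equation}
Let $F_H=c_-\kappa_H^2/48\pi$ be the Hawking flux. Below, $C$ denotes constants which may depend on the flow.

\medskip
\noindent{\it Lower bound: -- Every such flow satisfies
\begin{equation}\label{lower}
\mathcal E(0,s)\ge F_H\,s-C\qquad\text{for all }s\ge0~.
\end{equation}}

\noindent{\it Convergence to the Unruh flow: -- Suppose also that $T\to0$ along each outgoing light ray, and that $T$ is bounded along each ingoing ray as it approaches the horizon. Then
\begin{equation}\label{conv}
\sup_{x^+\ge0}|a_--\kappa_H|\le Ce^{-\kappa_Hx^-}\quad(x^-\ge1)~,\qquad \lim_{x^+\to\infty}\ \sup_{x^-\ge0}|a_+|=0~,
\end{equation}
and for all $s_2\ge s_1\ge0$,
\begin{equation}\label{flux}
\big|\mathcal E(s_1,s_2)-F_H(s_2-s_1)\big|\le Ce^{-\kappa_Hs_1}~.
\end{equation}}

By (\ref{TN}), the two conditions on $T$ reduce for stationary potential flows to those which \cite{SCM} imposes on the transport coefficients.

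We begin with the lower bound. Along any ingoing ray $r-r_H=O(e^{-\kappa_Hx^-})$, and so
\begin{equation}\label{nearH}
f=O(e^{-\kappa_Hx^-})~,\qquad \tfrac12f'=\kappa_H+O(e^{-\kappa_Hx^-})~.
\end{equation}
Integrating (\ref{Ric}) along the ray gives
\begin{equation}\label{int}
\int_{s_1}^{s_2}\tau_-\,dx^-=\int_{s_1}^{s_2}a_-^2\,dx^-+2a_-(s_2)-2a_-(s_1)~.
\end{equation}
Positivity of $w_-$ means $a_->f'/2\ge0$. Together with (\ref{nearH}) and (\ref{int}), this proves (\ref{lower}).

For the convergence we need two facts about solutions of $2a'+a^2=\tau(s)$ that exist on all of $[0,\infty)$. They are proved in Appendix \ref{AppC}. Let $b$ be one such solution.
\begin{itemize}
\item[(i)] If $b\to0$, then all such solutions tend to zero uniformly.
\item[(ii)] If $b\ge0$ and $\liminf b>0$, then every non-negative solution obeys $|a-b|\le C\exp(-\int_0^sb)$ for $s\ge1$, with $C$ independent of $a$.
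\end{itemize}
They apply because $a_-$ solves the same equation on all ingoing rays, and $a_+$ does so on all outgoing rays.

First take for $b$ the function $a_-$ on the ray $x^+=0$. We have seen that $a_->0$ everywhere and $\liminf b\ge\kappa_H$. By (ii), there is an $x_1^-$ such that $a_-\ge\kappa_H/2$ on the whole outgoing ray $x^-=x_1^-$. On this ray $f\to1$ and $f'\to0$, so $\liminf w_-\ge\kappa_H/2$. Now
\begin{equation}\label{prod}
w_+w_-=4\pi^2fT^2~,
\end{equation}
and $T\to0$ on the ray. Hence $w_+\to0$ and $a_+\to0$ on it. By (i), the second statement in (\ref{conv}) follows.

Next choose $x_1^+$ so large that $|a_+|\le\kappa_H/2$ on the whole ingoing ray $x^+=x_1^+$. By (\ref{wa}) and (\ref{nearH}), $\liminf w_+\ge\kappa_H/2$ on this ray. Since $T$ is bounded there, (\ref{prod}) gives $w_-=O(e^{-\kappa_Hx^-})$. Thus
\begin{equation}
a_-(x_1^+,x^-)=\kappa_H+O(e^{-\kappa_Hx^-})~.
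\end{equation}
Taking this function as $b$ in (ii) gives the first statement in (\ref{conv}). Inserting it in (\ref{int}) gives (\ref{flux}). The proof is complete, and it used each boundary condition on only one late ray.

At fixed $r$ and $t\to\infty$, (\ref{conv}) gives
\begin{equation}\label{limit}
w_-\to\kappa_H-\tfrac12f'~,\qquad w_+\to\tfrac12f'~.
\end{equation}
Wherever $0<f'<2\kappa_H$, the temperature and the velocity therefore tend to those of the Unruh flow. If $f'>2\kappa_H$ at some radius, (\ref{limit}) contradicts $w_->0$. In that case no flow satisfies the two boundary conditions, whether or not it is stationary.

It remains to show that the boundary conditions hold for a large class of flows. Suppose that $f''\le0$ and $0<f'<2\kappa_H$ outside the horizon. Let $\Sigma$ be a spacelike curve which starts on the future horizon and has constant $t$ at large $r$. Take any admissible data which are smooth up to the horizon and agree with the Unruh flow at large $r$.

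Since $R\ge0$, Section \ref{global} applies in null coordinates regular at the horizon. It gives a flow on the whole future of $\Sigma$ in $r\ge r_H$. This flow is smooth up to the horizon, so $T$ is bounded on each ingoing ray. Also $\tau_+=0$ at large $x^+$, so (i) with $b=0$ gives $a_+\to0$, and hence $w_+\to0$, on each outgoing ray. The upper bound in (\ref{two}) shows that $a_-$, and hence $w_-$, is bounded on each outgoing ray with $x^->0$. By (\ref{prod}), $T\to0$ on those rays. Both boundary conditions therefore hold to the future of a slightly later event, and the flow converges to the Unruh flow, however large the initial perturbation.

For the Schwarzschild and non-extremal Reissner-Nordstr\"om metrics these results cover every value of the charge. If (\ref{RN}) holds, all the data just described give global flows which tend to the Unruh flow. If it fails, no flow with the two boundary conditions exists.

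\section{Conclusions}\label{concl}

The constitutive relation (\ref{const}) turns the auxiliary field fluid of \cite{SCM} into an exact first order theory with positive temperature and conductivity. It includes the diffeomorphism anomaly and holds on time dependent backgrounds. The theory is causal and stable, and admissible data have global solutions when $R\ge0$. The states it describes are exactly those for which (\ref{y}) is positive.

The link with the Hawking effect is stronger than the stationary analysis shows. A positive temperature and a timelike velocity already force a mean flux of at least $F_H$. A temperature which is bounded at the horizon and vanishes at infinity forces equality, and it drives the fluid to the Unruh flow.

The results have some limits. The second law is proved only for admissible data. The frame is not the thermodynamic one, as (\ref{frame}) shows. The estimate (\ref{flux}) controls the emitted energy, and we have not bounded the flux pointwise. Back-reaction was examined in one solvable model only. Finally, the construction relies on the chiral splitting of two dimensions, and the higher dimensional problem raised in \cite{SCM} remains open.

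\appendix
\section*{Appendices}

\section{Calculation leading to (\ref{null}), (\ref{chi}) and (\ref{divS})}\label{AppA}

Orthonormality of $u$ and $n$ gives
\begin{equation}
\nabla_au_b=(\theta n_a-\alpha u_a)n_b~,\qquad \nabla_an_b=(\theta n_a-\alpha u_a)u_b~,\qquad \nabla_a\ell_\pm^a=\theta\pm\alpha~.
\end{equation}
With $w_a=-4\pi Tu_a$ we have $w_a\ell_\pm^a=4\pi T$ and
\begin{align}
\ell_\pm^a\ell_\pm^b\nabla_aw_b&=4\pi(X\pm Y)~,\label{A1}\\
\ell_\mp^a\ell_\pm^b\nabla_aw_b&=4\pi\big[\dot T+T\theta\mp(\nabla_nT+T\alpha)\big]=4\pi\nabla_a(T\ell_\mp^a)~.\label{A2}
\end{align}
Since $c_w\mp2c_g=c_\pm/24\pi$, the relations (\ref{const}) give
\begin{equation}
T_{ab}\ell_\pm^a\ell_\pm^b=\rho+P\mp2q=\f{c_\pm}{48\pi}\big[(4\pi T)^2+8\pi(X\pm Y)\big]~.
\end{equation}
By (\ref{A1}) this is (\ref{null}).

Write $\ell_\pm=L_\pm\p_\pm$. From $\ell_+\cdot\ell_-=-2$ we get $L_+L_-=4e^{-2\sigma}$, which gives (\ref{Tw}). The mixed Christoffel symbols vanish, so the left side of (\ref{A2}) equals $4e^{-2\sigma}\p_\mp w_\pm$. This proves (\ref{chi}).

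The first term of (\ref{S}) is $(\pi T/6)(c_+\ell_-^a+c_-\ell_+^a)$. By (\ref{A2}) its divergence is $(c_+\chi_++c_-\chi_-)/24+2\pi c_wR$. For the second term, the Ricci identity gives
\begin{equation}
\nabla_a(\alpha n^a-\theta u^a)=\nabla_au^b\nabla_bu^a-\theta^2+R_{ab}u^au^b=-\tfrac12R~.
\end{equation}
The curvature terms cancel, and (\ref{divS}) follows.

\section{Evaluation of $m_\pm$}\label{AppB}

This is the classical construction of the principal solution \cite{Hartman}, which we include for completeness. Drop the index $\pm$, and denote the integral in (\ref{m}) by $J_x[h]$. Assume that $m(x)$ is finite for all $x\in I$. Then $J_x[h_0]\ge0$ whenever $h_0(x)=0$. Otherwise, adding a large multiple of $h_0$ to a trial function would give $m(x)=-\infty$.

For $s\in I$, let $\psi_s$ solve $4\psi''=\tau\psi$ with $\psi_s(s)=0$ and $\psi_s'(s)=1$. Suppose that it has another zero $s'>s$. Let $h_0$ equal $\psi_s$ on $[s,s']$ and zero elsewhere. Then $J_x[h_0]=0$ for $x>s'$. A null vector of a non-negative quadratic form is orthogonal to every vector, so the associated bilinear form vanishes on $h_0$ and any $h$ with $h(x)=0$. But integration by parts gives the value $\psi_s'(s')h(s')-h(s)$, which is not always zero. Hence $\psi_s>0$ to the right of $s$.

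A trial function which vanishes to the left of $s$ can be written on $[s,x]$ as $h=\psi_s/\psi_s(x)+h_0$, with $h_0(s)=h_0(x)=0$. Integration by parts gives $J_x[h]=\psi_s'(x)/\psi_s(x)+J_x[h_0]$. So the minimum over these functions is $\psi_s'(x)/\psi_s(x)$. The class of functions grows as $s$ decreases, and therefore
\begin{equation}\label{mlim}
m(x)=\lim_{s\to\inf I}\f{\psi_s'(x)}{\psi_s(x)}~.
\end{equation}

Fix $x_0\in I$. The Cauchy data of $\psi_s/\psi_s(x_0)$ at $x_0$ converge to $(1,m(x_0))$. These solutions therefore converge locally in $C^1$ to a non-trivial solution $\psi\ge0$. A zero of $\psi$ would be a double zero, so $\psi>0$. Thus $m=\psi'/\psi$ is smooth, and $a=2m$ satisfies $2a'+a^2=\tau$.

Finally let $I=\mathbb R$ and let $\tau$ be constant. If $\tau<0$, then $\psi_s$ oscillates. So $m$ cannot be finite everywhere, and by translation invariance $m\equiv-\infty$. If $\tau=\gamma^2$ with $\gamma\ge0$, then $m\ge0$ is finite. The ratio in (\ref{mlim}) is $\f\gamma2\coth\f\gamma2(x-s)$, or $1/(x-s)$ when $\gamma=0$. In both cases $2m=\gamma$.

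\section{Comparison of solutions of (\ref{Ric})}\label{AppC}

Let $a$ and $b$ solve $2a'+a^2=\tau$ on $[0,\infty)$. Put $d=a-b$ and $E(s)=\exp(-\int_0^sb)$. Then
\begin{equation}\label{d}
d'=-\tfrac12(a+b)\,d=-bd-\tfrac12d^2~.
\end{equation}
Unless $d\equiv0$, it never vanishes, and $(E/d)'=E/2$. If $d>0$, integration from $0$ gives $E(s)/d(s)\ge\f12\int_0^sE$. If $d<0$, then $E/d$ stays negative for all later $s$, which gives $E(s)/|d(s)|\ge\f12\int_s^\infty E$. Hence, for $s>0$,
\begin{equation}\label{two}
-\f{2E(s)}{\int_s^\infty E}\le d(s)\le\f{2E(s)}{\int_0^sE}~,
\end{equation}
where the left side is zero if its integral diverges. These bounds do not depend on $a$.

To prove (i), fix $L>0$. Since $b\to0$, the ratio $E(s')/E(s)$ tends to $1$ as $s\to\infty$, uniformly for $|s'-s|\le L$. Restrict the integrals in (\ref{two}) to intervals of length $L$ adjacent to $s$. This gives $\limsup_{s\to\infty}\sup_a|d(s)|\le2/L$. As $L$ is arbitrary, (i) follows.

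To prove (ii), note first that if $d>0$, then (\ref{two}) gives $d\le2E(s)/\int_0^1E$ for $s\ge1$. If $d<0$, then $a\ge0$ implies $|d(0)|\le b(0)$, and the first form of (\ref{d}) gives $|d|\le b(0)E^{1/2}$. The function $E^{1/2}$ is integrable because $\liminf b>0$. The second form of (\ref{d}) now gives
\begin{equation}
|d(s)|=|d(0)|\,E(s)\exp\Big(\f12\int_0^s|d|\Big)\le b(0)\exp\Big(\f{b(0)}2\int_0^\infty E^{1/2}\Big)E(s)~.
\end{equation}
This proves (ii).

\begin{thebibliography}{99}
\bibitem{AW} L. Alvarez-Gaum\'e and E. Witten, Nucl. Phys. B {\bf 234} (1984) 269.
\bibitem{Polyakov} A. M. Polyakov, Phys. Lett. B {\bf 103} (1981) 207.
\bibitem{Leutwyler} H. Leutwyler, Phys. Lett. B {\bf 153} (1985) 65.
\bibitem{CF} S. M. Christensen and S. A. Fulling, Phys. Rev. D {\bf 15} (1977) 2088.
\bibitem{RW} S. P. Robinson and F. Wilczek, Phys. Rev. Lett. {\bf 95} (2005) 011303.
\bibitem{Valle} M. Valle, ``Hydrodynamics in 1+1 dimensions with gravitational anomalies,'' arXiv:1206.1538.
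\bibitem{JLY} K. Jensen, R. Loganayagam and A. Yarom, ``Thermodynamics, gravitational anomalies and cones,'' JHEP {\bf 02} (2013) 088.
\bibitem{Banerjee} R. Banerjee, ``Exact results in two dimensional chiral hydrodynamics with gravitational anomalies,'' arXiv:1303.5593.
\bibitem{Bermond} B. Bermond, M. Chernodub, A. G. Grushin and D. Carpentier, ``Anomalous Luttinger equivalence between temperature and curved spacetime,'' arXiv:2206.08784.
\bibitem{Braccia} P. Braccia, M. Chernodub and A. Palermo, ``Exploring the anomalous Tolman-Ehrenfest law in 1+1 dimensional spin system,'' arXiv:2612.13507.
\bibitem{Campoleoni} A. Campoleoni, L. Ciambelli, C. Marteau, P. M. Petropoulos and K. Siampos, ``Two-dimensional fluids and their holographic duals,'' Nucl. Phys. B {\bf 946} (2019) 114692.
\bibitem{Nguyen} K. Nguyen, ``Hydrodynamics of two-dimensional CFTs,'' arXiv:2505.02651.
\bibitem{BDD} M. Blake, A. Das and R. A. Davison, ``Horizon symmetries of exact hydrodynamic actions,'' arXiv:2610.12262.
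\bibitem{SCM} A. N. Seenivasan, S. Chakrabarti and B. R. Majhi, ``Hydrodynamics of $(1+1)$ dimensional fluid in the presence of gravitational anomaly from first order thermodynamics,'' arXiv:2307.00399.
\bibitem{FG} V. Faraoni and A. Giusti, Phys. Rev. D {\bf 103} (2021) L121501.
\bibitem{Eckart} C. Eckart, Phys. Rev. {\bf 58} (1940) 919.
\bibitem{Miura} R. M. Miura, J. Math. Phys. {\bf 9} (1968) 1202.
\bibitem{Wall} A. C. Wall, Phys. Rev. D {\bf 85} (2012) 024015.
\bibitem{BBGJ} L. C. Barbado, C. Barcel\'o, L. J. Garay and G. Jannes, Phys. Rev. D {\bf 94} (2016) 064004.
\bibitem{Khalatnikov} I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. {\bf 27} (1954) 529.
\bibitem{BDN} F. S. Bemfica, M. M. Disconzi and J. Noronha, Phys. Rev. D {\bf 100} (2019) 104020.
\bibitem{Kovtun} P. Kovtun, ``First-order relativistic hydrodynamics is stable,'' JHEP {\bf 10} (2019) 034.
\bibitem{Hartman} P. Hartman, {\it Ordinary Differential Equations}, Wiley (1964), Chapter XI.
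\bibitem{HL} W. A. Hiscock and L. Lindblom, Phys. Rev. D {\bf 31} (1985) 725.
\bibitem{Flanagan} \'E. \'E. Flanagan, Phys. Rev. D {\bf 56} (1997) 4922.
\bibitem{FH} C. J. Fewster and S. Hollands, Rev. Math. Phys. {\bf 17} (2005) 577.
\bibitem{BT} E. J. Brynjolfsson and L. Thorlacius, ``Taking the temperature of a black hole,'' arXiv:0805.1876.
\bibitem{MH} T. McMaken and A. J. S. Hamilton, ``Hawking radiation inside a charged black hole,'' arXiv:2301.12319.
\bibitem{RST} J. G. Russo, L. Susskind and L. Thorlacius, Phys. Rev. D {\bf 46} (1992) 3444.
\end{thebibliography}

\end{document}
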